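\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\s{\sigma}
\def\la{\lambda}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Zq}{{\mathbb Z}[q,q^{-1}]}

\begin{document}
\begin{center}
{\Large\bf Dyadic Shuffles, Hecke Algebras\\[.3em] and Macdonald Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\centerline{\footnotesize\bf Abstract}
{\footnotesize
\begin{center}\begin{minipage}[c]{14cm}
The second commuting family of symmetrized shuffles of Reiner, Saliola and Welker (the dyadic
shuffles) is deformed to a commuting family in the Hecke algebra. The usual normalization of the
generators, which works for the random-to-random family, fails here, and exactly one rescaling
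repairs it. The joint eigenvectors are found in closed form. The eigenvalues are expressed
through the monomial coefficients of the modified Macdonald polynomials at $t=-q^{-1}$, and their
multiplicities are determined.
\end{minipage}\end{center}}

\tableofcontents

\section{Symmetrized shuffles}

This section fixes the notation, describes the deformation problem for the dyadic shuffles and
singles out the only normalization of the generators in which they can commute.

\paragraph{1.} Put $\xi:=q-q^{-1}$. The Hecke algebra $H_n$ is generated over $\Zq$ by
$\s_1,\dots,\s_{n-1}$, subject to the braid relations and to
\be\label{hecke}\s_i^2=\xi\,\s_i+1\ .\ee
It has a basis $\s_\pi$, $\pi\in{\mathbb S}_n$, where $\s_\pi$ is the product of the generators
along a reduced word of $\pi$; the length of this word is $\ell(\pi)$. We regard $H_m$, $m\leq n$,
as a subalgebra of $H_n$ and write $*$ for the anti-automorphism which fixes the generators.

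A composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $n$ cuts $\{1,\dots,n\}$ into consecutive
blocks. Let ${\mathbb S}_\alpha$ be the subgroup preserving each block and $D_\alpha$ the set of
permutations increasing on each block. The shuffle and the braid symmetrizers are
\be \Sh_\alpha:=\sum_{\pi\in D_\alpha}\s_\pi\ ,\qquad
\Sigma_\alpha:=\sum_{\pi\in{\mathbb S}_\alpha}\s_\pi\ ,\qquad \Sigma_n:=\Sigma_{(n)}\ .\ee
We need their factorization and the Pascal rule. Both hold already in the braid group ring (see
\cite{IO}), because $D_\alpha$ consists of the shortest elements of the cosets
$\pi{\mathbb S}_\alpha$:
\be\label{fac}\Sigma_n=\Sh_\alpha\Sigma_\alpha=\Sigma_\alpha\Sh_\alpha^*\ ,\ee
\be\label{pas}\Sh_{(n,1)}=1+\Sh_{(n-1,1)}\s_n\ ,\qquad
\Sh_{(1,n)}=1+\s_1+\s_2\s_1+\dots+\s_n\cdots\s_1\ .\ee
Here $\Sigma_0=\Sh_{(0,1)}=1$. Substitute the first formula of (\ref{pas}) into
$\Sigma_{n+1}=\Sh_{(n,1)}\Sigma_n$ and use $\Sigma_n=\Sigma_{n-1}\Sh_{(n-1,1)}^*$. This gives
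\be\label{rec}\Sigma_{n+1}=\Sigma_n+\Sh_{(n-1,1)}\,\s_n\,\Sigma_{n-1}\,\Sh_{(n-1,1)}^*\ .\ee

\paragraph{2.} The symmetrized shuffles are the elements
\be\label{nu}\nu_\alpha:=\Sh_\alpha\Sh_\alpha^*\ .\ee
At $q=1$, the coefficient of $\pi$ in $\nu_\alpha$ counts the ordered set partitions of type
$\alpha$ on every part of which $\pi$ is increasing. Up to a numerical factor, these are the
operators of Reiner, Saliola and Welker \cite{RSW}. They describe dealing a deck at random into
piles of sizes $\alpha_i$, keeping the order of the cards, and riffling the piles together. They do
not depend on the order of the parts of $\alpha$.

Two commuting families were found in \cite{RSW}. The first one, $\alpha=(n-k,1^k)$, consists of the
$k$-random-to-random shuffles. Its spectrum was computed in \cite{DS} and \cite{La}. It was
deformed to the Hecke algebra, with the commutativity and the spectrum, in \cite{ABCCL} ($k=1$) and
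\cite{BCGS} (all $k$).

The second family is $\alpha=(2^k,1^{n-2k})$. We call a composition, and the corresponding element
$\nu_\alpha$, {\em dyadic} if all parts are equal to 1 or 2. The problem treated here is to deform
this family to a commuting family in $H_n$ and to find its spectrum. The papers \cite{ABCCL} and
\cite{BCGS} do not cover it (\cite{BCGS} announces separate work on conjectures about the second
family), and we know of no earlier solution. We shall prove that the dyadic elements (\ref{nu})
solve the problem; the full statement is the Theorem in Section \ref{secspec}.

\paragraph{3.} The braid relations are homogeneous, so the elements (\ref{nu}) can be built from
$\tau_i=c\,\s_i$ for any scalar $c$. Denote the result by $\nu_\alpha\{c\}$.

The choice made in \cite{ABCCL} and \cite{BCGS} is $c=q$. It does not suit the dyadic family.
Indeed, let $H_4$ act on the span of $e_1,\dots,e_4$ by
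$$\tau_ie_i=e_{i+1}\ ,\quad \tau_ie_{i+1}=q^2e_i+(q^2-1)e_{i+1}\ ,\quad
\tau_ie_j=q^2e_j\quad (j\neq i,i+1)\ .$$
All matrix entries are polynomials in $q$, so we may put $q=0$. The shuffles built from the
$\tau_i$ for the compositions $(2,2)$ and $(2,1,1)$ are $X$ and $X(1+\tau_3)$, where
$$X=1+\tau_2+\tau_1\tau_2+\tau_3\tau_2+\tau_1\tau_3\tau_2+\tau_2\tau_1\tau_3\tau_2\ .$$
At $q=0$ we have $Xe_1=e_1$, $Xe_3=-e_4$, $Xe_4=e_4$, $X^*e_1=e_1+e_3$ and $X^*e_4=e_4$. Thus
$\nu_{(2,2)}\{q\}$ sends $e_1$ to $e_1-e_4$, whereas $\nu_{(2,1,1)}\{q\}$ fixes $e_1$ and kills
$e_4$. These two operators do not commute.

Let now $c$ be any rational function of $q$ with $c(1)=1$. With $a=c\,\xi$ and $b=c^2$,
\be\label{n21}\nu_{(2,1)}\{c\}=1+b+b^2+(2+a)(\tau_2+b\,\tau_1)
+(1+a)(\tau_1\tau_2+\tau_2\tau_1)+a\,\tau_1\tau_2\tau_1\ ,\ee
and $\nu_{(1,2)}\{c\}$ is obtained by exchanging $\tau_1$ and $\tau_2$. In the two-dimensional
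irreducible representation, ${\rm tr}\,\tau_i=a$ and $\det\tau_i={\rm tr}\,\tau_1\tau_2=-b$. Modulo
scalars, the Cayley--Hamilton identity gives
$\tau_1\tau_2+\tau_2\tau_1\equiv a(\tau_1+\tau_2)$ and
$\tau_1\tau_2\tau_1\equiv -b(\tau_1+\tau_2)$. Hence, in this representation,
$$\bigl[\nu_{(2,1)}\{c\},\nu_{(1,2)}\{c\}\bigr]
=(1-b)\,(2+a)\bigl((1+b)(2+a)+2a(1+a-b)\bigr)\,[\tau_2,\tau_1]\ .$$
The product of the two middle factors equals 8 at $q=1$, so the commutator vanishes only if $b=1$.
Therefore $c=1$ is the only normalization in which all dyadic elements can commute. It is used from
now on.

\section{Braid symmetrizer}\label{secsym}

Here we compute the matrix of $\Sigma_n$ in every irreducible representation. It has rank one, and
all its entries factorize.

The value of the rank is known. The element $\Sigma_n$ is Lusztig's $X_\emptyset$. By \cite{HZ} and
\cite{Lu} it generates a left ideal isomorphic to the involution module of Lusztig and Vogan, which
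in type $A$ contains each irreducible representation once \cite{LV}. Our argument does not use
these results. It produces the explicit vector on which the calculation of the spectrum rests.

\paragraph{1.} Until the proof of the Theorem is complete, $q$ is a transcendental real number,
$q>1$. Then $\Zq$ embeds in ${\mathbb R}$. Put
$$t:=-q^{-1}\ ,\qquad\hbox{so that}\qquad q+t=\xi\ ,\quad qt=-1\ .$$
The box in row $i$ and column $j$ of a Young diagram receives the weight
\be q^{j-1}t^{i-1}=(-1)^{i-1}q^{j-i}\ .\ee
The number $j-i$ is the content of the box. A box and its weight are denoted by the same letter.
For a standard tableau $T$, let $z_i=z_i(T)$ be the weight of the box containing $i$, and let $T^i$
be the result of exchanging $i$ and $i+1$. Introduce the function
\be\label{om}\omega(s):=\frac{(1-qs)(1-ts)}{1-s^2}=1+\frac{\xi s}{s^2-1}\ ;\qquad\hbox{then}\qquad
\omega(s^{-1})=1-\frac{\xi s}{s^2-1}\ .\ee

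We use Young's orthogonal form for the Hecke algebra \cite{Ho}, \cite{We}. One has
$H_n\otimes{\mathbb R}\simeq\bigoplus_{\la\vdash n}{\rm End}(V_\la)$. The space $V_\la$ has an
orthonormal basis $e_T$ labelled by the standard tableaux of shape $\la$, and
\be\label{young}\s_ie_T=\frac{\xi s^2}{s^2-1}\,e_T+\sqrt{\omega(s)\,\omega(s^{-1})}\;e_{T^i}\ ,
\qquad s=\frac{z_{i+1}}{z_i}\ .\ee
Here $s=\pm q^d$, where $d\neq 0$ is the difference of the contents. The two coefficients are the
familiar $q^d/[d]$ and $\sqrt{1-[d]^{-2}}$, with $[d]=(q^d-q^{-d})/\xi$. If $T^i$ is not standard
then $s=q$ or $s=t$, so $\omega(s^{-1})=0$ and the second term is absent. The anti-automorphism $*$
acts as the transposition $\top$. Erasing the largest entry of a tableau identifies $V_\la$, as an
$H_{n-1}$-module, with the orthogonal sum of the $V_\mu$, where $\mu$ is $\la$ without one box.

\paragraph{2.} Let $\la=\mu+w$ be obtained from $\mu$ by adding a box $w$. Let $R$ and $C$ be the
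sets of boxes of $\mu$ in the row and in the column of $w$. Define
\be\label{A}A_{\la\mu}:=\prod_{R}\frac{t^{l}-q^{a+1}}{t^{l}-q^{a}}\
\prod_{C}\frac{q^{a}-t^{l+1}}{q^{a}-t^{l}}\ ,\ee
where $a$ and $l$ are the arm and the leg of the running box in $\la$. These numbers are positive.
In the first product $a\geq 1$ and the numerators and denominators are negative. In the second one
$l\geq 1$ and they are positive.

Denote by $\Add(\mu)$ and $\Rem(\mu)$ the sets of addable and removable boxes of $\mu$; all these
boxes have distinct contents. As in the work of Kerov \cite{Ke} and of Garsia and Haiman \cite{GH},
it is convenient to encode them in a rational function and to use its partial fractions. Let
\be Y_\mu(z):=\prod_{x\in\Add(\mu)}\Bigl(1+\frac zx\Bigr)
\prod_{y\in\Rem(\mu)}\Bigl(1-\frac zy\Bigr)^{-1}\ .\ee
We claim that
\be\label{AY}A_{\mu+w,\mu}=\frac12\,Y_\mu(w)\ ,\qquad Y_{\mu+w}(z)=Y_\mu(z)\,\omega(z/w)\ .\ee

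The factor of (\ref{A}) attached to a box of $R$ is $(1-qw/u)/(1-w/u)$, where $u$ is the lowest box
of its column. Along a maximal run of columns of equal height these factors telescope to
$(1-qtw/x)/(1-w/y)$. Here $x$ is the addable box under the first column of the run and $y$ is the
removable box in its last column. In the same way, a box of $C$ contributes $(1-tw/u)/(1-w/u)$,
where $u$ is the last box of its row, and a maximal run of rows of equal length gives again
$(1-qtw/x)/(1-w/y)$. Every removable box and every addable box other than $w$ occurs once. Since
$qt=-1$ and the factor of $Y_\mu(w)$ with $x=w$ equals 2, the first formula in (\ref{AY}) follows.

For the second formula, note that $w$ stops being addable and becomes removable. This divides
$Y_\mu$ by $1-z^2/w^2$. Next, exactly one of two things happens: the box $qw$ to the right of $w$
becomes addable, or the box $w/t=-qw$ above $w$ stops being removable. Either way, $Y_\mu$ is
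multiplied by $1+z/(qw)=1-tz/w$. The boxes below and to the left of $w$ similarly give the factor
$1-qz/w$.

\vskip .2cm\noindent{\bf Lemma 1.} (i) For $w\in\Add(\mu)$,
\be\label{diag}A_{\mu+w,\mu}=1+\sum_{y\in\Rem(\mu)}\frac{\xi w^2}{w^2-y^2}\,A_{\mu,\mu-y}\ .\ee
(ii) For distinct $x,y\in\Add(\kappa)$,
\be\label{off}A_{\kappa+x+y,\kappa+x}=\omega(y/x)\,A_{\kappa+y,\kappa}\ ;\ee
in particular, $\omega(y/x)>0$.

\vskip .2cm\noindent{\it Proof.} (i) The poles of $Y_\mu$ are simple. By (\ref{AY}),
$Y_\mu(z)=Y_{\mu-y}(z)\,\omega(z/y)$, so the residue at $y\in\Rem(\mu)$ is
$\frac12\xi y\,Y_{\mu-y}(y)=\xi y\,A_{\mu,\mu-y}$. Moreover, $Y_\mu(0)=1$ and $Y_\mu(z)=O(z)$ at
infinity. Hence, for some constant $K$,
$$Y_\mu(z)=1+Kz+\sum_{y\in\Rem(\mu)}\frac{\xi z}{z-y}\,A_{\mu,\mu-y}\ .$$
The right hand side of (\ref{diag}) is therefore $\frac12\bigl(Y_\mu(w)+Y_\mu(-w)\bigr)$. It remains
to note that $Y_\mu(-w)=0$.

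(ii) By (\ref{AY}), both sides equal $\frac12Y_\kappa(y)\,\omega(y/x)$.\hfill$\Box$

\paragraph{3.} A standard tableau $T$ is a chain
$\emptyset=\la^0\subset\la^1\subset\dots\subset\la^n=\la$. Define
\be\label{v}A(T):=\prod_{i=1}^nA_{\la^i\la^{i-1}}\ ,\qquad
v_\la:=\sum_T\sqrt{A(T)}\;e_T\in V_\la\ .\ee
Thus $v_\la=\sum_\mu\sqrt{A_{\la\mu}}\,v_\mu$ in $V_\la=\bigoplus_\mu V_\mu$.

\vskip .2cm\noindent{\bf Lemma 2.} On $V_\la$, $\la\vdash n$,
\be\label{rank}\Sigma_n=v_\la^{\phantom{\top}}v_\la^\top\ .\ee

\noindent{\it Proof.} The cases $n=0$ and $n=1$ are clear. Suppose that (\ref{rank}) is established
for $n-1$ and $n$, and let $\la\vdash n+1$. For a chain $\kappa\subset\mu\subset\la$ with
$\mu=\kappa+y$ and $\la=\mu+w$, denote by $v_{\kappa\mu}$ the copy of $v_\kappa$ in
$V_\kappa\subset V_\mu\subset V_\la$. On $V_\la$ we then have
$$\Sigma_{n-1}=\sum_{\kappa,\mu}v_{\kappa\mu}^{\phantom{\top}}v_{\kappa\mu}^\top\ ,\qquad
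\Sigma_n=\sum_\mu v_\mu^{\phantom{\top}}v_\mu^\top\ .$$
Apply both sides of $\Sh_{(n-1,1)}\Sigma_{n-1}=\Sigma_n$ to $v_{\kappa\mu}$ and divide by
$|v_\kappa|^2$. The result is
\be\Sh_{(n-1,1)}\,v_{\kappa\mu}=\sqrt{A_{\mu\kappa}}\;v_\mu\ .\ee
By (\ref{young}),
$$\s_nv_{\kappa\mu}=\frac{\xi w^2}{w^2-y^2}\,v_{\kappa\mu}
+\sqrt{\omega(w/y)\,\omega(y/w)}\;v_{\kappa\mu'}\ ,\qquad \mu'=\kappa+w\ ,$$
where the last term is absent if $\kappa+w$ is not a diagram. Now (\ref{rec}) takes the form
$\Sigma_{n+1}=\sum_{\mu',\mu}M_{\mu'\mu}\,v_{\mu'}^{\phantom{\top}}v_\mu^\top$. The coefficient
$M_{\mu\mu}$ is the right hand side of (\ref{diag}), that is, $A_{\la\mu}$. For $\mu'\neq\mu$ only
$\kappa=\mu\cap\mu'$ contributes, and (\ref{off}) gives
$$M_{\mu'\mu}=\sqrt{\omega(w/y)A_{\mu'\kappa}\cdot\omega(y/w)A_{\mu\kappa}}
=\sqrt{A_{\la\mu}A_{\la\mu'}}\ .$$
So $\Sigma_{n+1}=v_\la^{\phantom{\top}}v_\la^\top$.\hfill$\Box$

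\section{Macdonald polynomials}

We now show that $v_\la$ is an eigenvector of every shuffle $\Sh_\alpha$, and recognize the
eigenvalues as the monomial coefficients of a Macdonald polynomial.

\paragraph{1.} Let $Z_i$ be the diagonal operator on $V_\la$ given by $Z_ie_T=z_i(T)\,e_T$. By
(\ref{young}), the generator $\s_i$ commutes with $Z_i+Z_{i+1}$ and with $Z_j$ for $j\neq i,i+1$.
The vector $v_\la$ has the additional property
\be\label{shift}\s_iZ_i\,v_\la=Z_{i+1}\,v_\la\ .\ee
To check it, fix $T$ and let $s=z_{i+1}/z_i$. If $T^i$ is standard then
$A(T^i)/A(T)=\omega(s^{-1})/\omega(s)$ by (\ref{off}). Therefore the coefficient of $e_T$ on the
left of (\ref{shift}) is
$$\sqrt{A(T)}\,\Bigl(\frac{\xi s^2}{s^2-1}\,z_i+\omega(s^{-1})\,z_{i+1}\Bigr)\ .$$
This expression remains correct when $T^i$ is not standard, since then $\omega(s^{-1})=0$. By
(\ref{om}), the bracket equals $z_{i+1}$.

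\paragraph{2.} For $i\leq j$, the entries $i,\dots,j$ of a standard tableau fill a skew diagram. A
skew diagram has exactly one box of the largest content, so $z_i+\dots+z_j$ is a non-zero Laurent
polynomial in $q$. Hence the operator $Z_i+\dots+Z_j$ is invertible. Given a composition $\alpha$,
denote by $\bar\imath$ the last element of the block containing $i$, and put
\be U_\alpha:=\prod_{i=1}^n\frac{Z_i}{Z_i+Z_{i+1}+\dots+Z_{\bar\imath}}\ .\ee

\noindent{\bf Lemma 3.} For every composition $\alpha$ of $n$,
\be\label{U}\Sigma_\alpha U_\alpha\,v_\la=v_\la\ .\ee

\noindent{\it Proof.} For an interval $[i,j]$, let $\Sigma_{[i,j]}$ be the sum of the $\s_\pi$ over
the permutations of this interval, and let $U_{[i,j]}:=\prod_{m=i}^jZ_m/(Z_m+\dots+Z_j)$. Operators
attached to disjoint intervals commute. It is thus enough to show that
$\Sigma_{[i,j]}U_{[i,j]}v_\la=v_\la$, which we do by induction on $j-i$, the case $i=j$ being
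trivial. By (\ref{fac}) and (\ref{pas}),
$$\Sigma_{[i,j]}=(1+\s_i+\s_{i+1}\s_i+\dots+\s_{j-1}\cdots\s_i)\,\Sigma_{[i+1,j]}\ .$$
The operator $Z_i$ commutes with $\Sigma_{[i+1,j]}$, and $Z_i+\dots+Z_j$ commutes with
$\s_i,\dots,\s_{j-1}$. So the induction hypothesis gives
$$\Sigma_{[i,j]}U_{[i,j]}v_\la=(Z_i+\dots+Z_j)^{-1}
(1+\s_i+\dots+\s_{j-1}\cdots\s_i)\,Z_iv_\la\ .$$
By (\ref{shift}), $\s_{m-1}\cdots\s_iZ_iv_\la=Z_mv_\la$, and the right hand side is
$v_\la$.\hfill$\Box$

\vskip .2cm
Multiplying (\ref{U}) by $\Sh_\alpha$ and using (\ref{fac}) and (\ref{rank}), we get
\be\label{eig}\Sh_\alpha v_\la=(v_\la^\top U_\alpha v_\la^{\phantom{\top}})\,v_\la\ ,\qquad
v_\la^\top U_\alpha v_\la^{\phantom{\top}}
=\sum_TA(T)\prod_{i=1}^n\frac{z_i}{z_i+\dots+z_{\bar\imath}}\ .\ee

\paragraph{3.} We recall two Pieri rules; in their statement $q$ and $t$ are independent variables.
Let $\Ht_\la$ be the modified Macdonald polynomials, with the convention $\Ht_\emptyset=1$ and
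$\Ht_{(2)}=s_2+q\,s_{11}$. Let $\langle\ ,\ \rangle$ be the Hall scalar product, $h_k$ and $p_k$ the
complete symmetric functions and the power sums, and $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_r}$.
The number $\langle\Ht_\la,h_\alpha\rangle$ is the coefficient of the monomial $x^\alpha$ in
$\Ht_\la$. It is a polynomial in $q$ and $t$, for which \cite{HHL} gives a combinatorial formula.

The operator adjoint to the multiplication by $h_k$ acts by
$$h_k^\perp\Ht_\la=\sum_{\mu\subset\la,\ |\la/\mu|=k}c_{\la\mu}\,\Ht_\mu\ .$$
For $k=1$, the coefficient $c_{\la\mu}$ is the product (\ref{A}); this is Macdonald's Pieri rule in
the form given in \cite{GH}. For larger $k$, the recursion of Bergeron and Haiman \cite{BH} reads
\be\label{BH}\Bigl(\sum_{u\in\la/\mu}u\Bigr)\,c_{\la\mu}
=\sum_{x\in\Add(\mu),\ x\in\la}x\;c_{\la,\mu+x}\;c_{\mu+x,\mu}\ ,\ee
where the box $(i,j)$ has the weight $q^{j-1}t^{i-1}$.

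Write $\langle\Ht_\la,h_\alpha\rangle=h_{\alpha_1}^\perp\cdots h_{\alpha_r}^\perp\Ht_\la$ and
iterate (\ref{BH}) inside each block. One obtains exactly the sum over tableaux in (\ref{eig}). We
have seen that none of its denominators vanishes at $t=-q^{-1}$. From now on $\Ht_\la$ is taken at
this value of $t$, and we have
\be\label{mac}v_\la^\top U_\alpha v_\la^{\phantom{\top}}=\langle\Ht_\la,h_\alpha\rangle\ ,\qquad
\Sh_\alpha\,v_\la=\langle\Ht_\la,h_\alpha\rangle\,v_\la\ .\ee
For $\alpha=(1^n)$ the operator $U_\alpha$ is the identity, so
\be\label{norm}|v_\la|^2=\sum_TA(T)=\langle\Ht_\la,h_1^n\rangle\ .\ee

\section{Spectrum of dyadic shuffles}\label{secspec}

In this last section the commutativity and the spectrum are deduced from (\ref{rank}) and
(\ref{mac}). At $q=1$, the commutativity of the dyadic shuffles and the integrality of their
eigenvalues were proved in \cite{RSW}. The principle behind that proof, that the operators act on a
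module without multiplicities (a Gelfand model), is also the one used here. Once the normalization
is chosen, the commutativity alone can be derived from the results of \cite{HZ}, \cite{Lu} and
\cite{LV} quoted in Section \ref{secsym}. The eigenvalues, and the independence of $\nu_\alpha$ of
the order of the parts, come from (\ref{mac}).

\paragraph{1.} Let $d_\la=\dim V_\la$, and let $I_n=\sum_{\la\vdash n}d_\la$ be the number of
involutions in ${\mathbb S}_n$.

\vskip .2cm\noindent{\bf Theorem.} Let $\alpha$ be a dyadic composition of $n$ with $k$ parts equal
to 2, and let $J$ be the set of those $i$ for which $\{i,i+1\}$ is a block of $\alpha$.

\vskip .1cm\noindent
(i) The element $\nu_\alpha\in H_n$ depends only on $n$ and $k$; denote it by $\nu_{n,k}$. The
elements $\nu_{n,k}$, $0\leq k\leq n/2$, commute with each other and with $\Sigma_n$.

\vskip .1cm\noindent
(ii) For every real $q>1$, the element $\nu_{n,k}$ acts on $V_\la$ as $E_{\la,k}$ times the
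orthogonal projector onto the vector (\ref{v}). The eigenvalue is
\be\label{E}E_{\la,k}=\bigl\langle\Ht_\la,h_1^n\bigr\rangle\,
\Bigl\langle\Ht_\la,\Bigl(h_2+\frac{p_2}{q-q^{-1}}\Bigr)^k\,h_1^{n-2k}\Bigr\rangle\ ,
\qquad t=-q^{-1}\ .\ee
Equivalently, with sums over the standard tableaux of shape $\la$,
\be\label{Et}E_{\la,k}=\Bigl(\sum_TA(T)\Bigr)
\Bigl(\sum_TA(T)\prod_{i\in J}\frac{z_i^2}{(z_i+z_{i+1})^2}\Bigr)>0\ .\ee

\noindent
(iii) One has $E_{\la,k}\in\Zq$. The characteristic polynomial of the left multiplication by
$\nu_{n,k}$ on $H_n$ is
\be\label{char}x^{\,n!-I_n}\prod_{\la\vdash n}(x-E_{\la,k})^{d_\la}\ .\ee
The assertions (i) and (iii) hold over $\Zq$, hence for every invertible value of $q$ in a
commutative ring.

\vskip .2cm\noindent{\it Proof.} We begin with a transcendental $q>1$. By (\ref{hecke}),
$(1+\s_i)(1+\xi-\s_i)=\xi$. So $1+\s_i$ is invertible and
\be\label{inv}(1+\s_i)^{-2}=\xi^{-1}\bigl((2+\xi)(1+\s_i)^{-1}-1\bigr)\ .\ee
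The element $\Sigma_\alpha=\prod_{i\in J}(1+\s_i)$ is a product of commuting invertible factors.
Therefore (\ref{fac}) and (\ref{rank}) give, on $V_\la$,
\be\label{nuv}\nu_\alpha=\Sigma_n\Sigma_\alpha^{-2}\Sigma_n
=\bigl(v_\la^\top\Sigma_\alpha^{-2}v_\la^{\phantom{\top}}\bigr)\,
v_\la^{\phantom{\top}}v_\la^\top\ .\ee
By (\ref{U}),
$$\Sigma_\alpha^{-1}v_\la=U_\alpha v_\la=\prod_{i\in J}\frac{Z_i}{Z_i+Z_{i+1}}\;v_\la\ .$$
The scalar in (\ref{nuv}) is the squared length of this vector. Thus $\nu_\alpha$ is the projector
onto $v_\la$ multiplied by the right hand side of (\ref{Et}).

Next, expand $\Sigma_\alpha^{-2}$ with the help of (\ref{inv}). A subset of $J$ with $j$ elements
contributes $\xi^{-k}(-1)^{k-j}(2+\xi)^j\,\Sigma_\beta^{-1}$, where $\beta$ is a dyadic composition
with $j$ parts equal to 2. By (\ref{U}) and (\ref{mac}),
$$v_\la^\top\Sigma_\beta^{-1}v_\la^{\phantom{\top}}=v_\la^\top U_\beta v_\la^{\phantom{\top}}
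=\langle\Ht_\la,h_2^jh_1^{n-2j}\rangle\ .$$
Summing over the subsets, we find
\be\label{sc}v_\la^\top\Sigma_\alpha^{-2}v_\la^{\phantom{\top}}
=\Bigl\langle\Ht_\la,\Bigl(\frac{(2+\xi)h_2-h_1^2}{\xi}\Bigr)^kh_1^{n-2k}\Bigr\rangle\ .\ee
Since $2h_2-h_1^2=p_2$, the formulas (\ref{nuv}), (\ref{sc}) and (\ref{norm}) prove (\ref{E}).

The right hand side of (\ref{sc}) depends on $\alpha$ only through $k$. On each $V_\la$, the
element $\Sigma_n$ and all dyadic $\nu_\alpha$ are multiples of the single matrix
$v_\la^{\phantom{\top}}v_\la^\top$. The sum of the representations $V_\la$ is faithful and $\Zq$
embeds in ${\mathbb R}$, so (i) follows.

The regular representation contains $V_\la$ with multiplicity $d_\la$, which gives (\ref{char}). By
(\ref{E}), $E_{\la,k}$ belongs to ${\mathbb Q}(q)$. It is also a root of the monic polynomial
(\ref{char}), whose coefficients lie in $\Zq$. This ring is integrally closed, so
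$E_{\la,k}\in\Zq$. This proves (iii).

Finally, the matrices (\ref{young}), the vectors (\ref{v}) and the expressions (\ref{E}) and
(\ref{Et}) are continuous in $q>1$; note that $|z_i|\neq|z_{i+1}|$. Hence (ii) extends from
transcendental $q$ to all $q>1$.\hfill$\Box$

\paragraph{2. Remarks.} {\bf (a)} For the two smallest diagrams with $d_\la>1$, the formula
(\ref{E}) gives
$$\begin{array}{c|ccc}\la&E_{\la,0}&E_{\la,1}&E_{\la,2}\\ \hline
(2,1)&4\xi^2&2(2+\xi+\xi^2)&\\
(2,2)&4\xi^4&2\xi^2(2+\xi+\xi^2)&2(8+8\xi+6\xi^2+3\xi^3+\xi^4)\end{array}$$
The value of $E_{(2,1),1}$ can be checked by taking the trace of (\ref{n21}) at $c=1$.

\paragraph{(b)} At $q=1$ the element $\nu_{n,k}$ is $k!\,(n-2k)!$ times the operator attached in
\cite{RSW} to the partition $(2^k,1^{n-2k})$. Its spectrum is obtained by putting $q=1$ in the
Laurent polynomials $E_{\la,k}$. Some of them vanish there, so the rank, which equals $I_n$ for all
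$k$ when $q>1$, can drop. Because the normalizations differ, $\nu_{n,0}$ and $\nu_{n,1}$ are in
general not proportional to the elements of \cite{BCGS} attached to the partitions $(1^n)$ and
$(2,1^{n-2})$, which belong to both families.

\paragraph{(c)} The deformed shuffles remain Markov chains. For $q\geq 1$, the multiplication by
$q^{-1}\s_i$, written in the basis $q^{-\ell(\pi)}\s_\pi$, is a Metropolis step for the Mallows
measure with weights $q^{2\ell(\pi)}$ \cite{DR}. The element $\nu_{n,k}$ is a $*$-invariant
positive combination of products of such steps. Hence $\nu_{n,k}/E_{(n),k}$ is a Markov operator,
reversible for this measure. Its eigenvalues are $0$ and the ratios $E_{\la,k}/E_{(n),k}$, with the
multiplicities shown in (\ref{char}).

\end{document}
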